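\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mcc}{\mathcal{M}}
\newcommand{\Ncc}{\mathcal{N}}
\newcommand{\Icc}{\mathcal{I}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chara}{char}
\let\phi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Algebra retracts and toric face rings}
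\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Nguyen showed that the class of Stanley-Reisner rings is closed under graded algebra retracts. We extend their theorem to all embedded toric face rings, over an arbitrary field. Along the way we prove the two conjectures of Bruns and Gubeladze on retractions of polytopal algebras; in particular, graded retracts of polytopal algebras are polytopal. We also prove the conjecture of Epstein and Nguyen on retracts of monomial quotient rings.
\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $R$ of an algebra $A$ over a field $k$ is an algebra retract if some homomorphism $A\to R$ restricts to the identity of $R$. In other words, $R$ is the image of an idempotent endomorphism $\phi$ of $A$. The retract is graded if $A$ is graded and $\phi$ preserves degrees. Suppose that $A$ is built from combinatorial data. The endomorphism $\phi$ is free to ignore these data, and the question is whether $R$ nevertheless admits a description of the same kind.

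For polynomial rings the question goes back to Costa \cite{Cos}. Without a grading the answer is negative, by the counterexamples to Zariski cancellation of Gupta \cite{Gup} in positive characteristic and of the recent preprint \cite{OAI} over $\mathbb C$. For Laurent polynomial rings it is positive \cite{GN}. In the graded setting, Bruns and Gubeladze proposed the following statements about the algebra $k[P]$ of a lattice polytope $P$.

\begin{conj}[{\cite[Conj.~A and B]{BG02}}]\label{conj_BG}
Let $\phi$ be a graded idempotent endomorphism of $k[P]$.
\begin{enumerate}
\item[(A)] The image of $\phi$ is a polytopal algebra.
\item[(B)] If $\Ker\phi$ has height one, then up to a graded automorphism, $\phi$ factors through a facet projection or an affine lattice retraction of $P$.
\end{enumerate}
\end{conj}

For algebraically closed $k$, they proved (A) for retracts of Krull dimension at most $2$, for tensor factors of normal polytopal algebras, and for hypersurfaces. They proved (B) in several cases, including polygons and retractions onto the algebra of a subpolytope. We know of no later solution of either part.

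Epstein and Nguyen \cite[Thm.~5.1]{EN} proved the analogue of (A) for standard graded Stanley-Reisner rings. Both these rings and polytopal algebras are toric face rings. For a toric face ring embedded in $\R^d$, they determined the retracts that respect the full $\Z^d$-grading \cite[Prop.~4.5]{EN}. Our main result (Theorem~\ref{main}) needs only a $\Z$-grading.

\begin{thm*}
Over any field, a graded algebra retract of an embedded toric face ring $k[\Mcc]$ is isomorphic to an embedded toric face ring $k[\Ncc]$. If all monoids of $\Mcc$ are free (respectively normal, polytopal), then so are those of $\Ncc$.
\end{thm*}

Any positive grading for which the monomials are homogeneous is allowed, and no normality is assumed. The case of free monoids gives the theorem of Epstein and Nguyen, and the case of a single polytopal monoid is Conjecture~\ref{conj_BG}(A). We list the retracts of $k[P]$ up to isomorphism and deduce (B) as well. The word ``embedded'' cannot be omitted from the theorem (Example~\ref{nonembedded}). Finally, we prove \cite[Conj.~6.1]{EN}, which extends the Stanley-Reisner theorem to arbitrary monomial ideals. It was verified in \cite{EN} for irreducible monomial ideals and for powers of ideals generated by variables.

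The central step is to lift a retraction of a monoid ring to a polynomial ring. This is modelled on Cox's lifting of automorphisms of toric varieties to the homogeneous coordinate ring \cite{Cox}. Proposition~\ref{factor} is a version of Cox's result, closely related to the description of automorphisms by column vectors in \cite{BG99}. The use of Newton polytopes, and the reduction to a face on which $\phi$ kills no monomial, follow \cite{BG02}.

Section~\ref{background} fixes notation and proves a lemma on principal minors. Section~\ref{lifting} contains the two lifting results. In Section~\ref{monoid_rings} we give every graded retract of an affine monoid ring a canonical monomial structure, and we prove Conjecture~\ref{conj_BG}. These structures are glued in Section~\ref{face_rings} to obtain the main theorem. Section~\ref{monomial} treats monomial quotient rings.

\section{Background}\label{background}

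The field $k$ is arbitrary unless stated otherwise. A \emph{graded algebra} is a finitely generated commutative $k$-algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=k$, and $A_+=\bigoplus_{i>0}A_i$. A graded homomorphism $A\to A'$ is surjective if it maps $A_+/A_+^2$ onto $A'_+/(A'_+)^2$. A surjective graded endomorphism is bijective. In a graded polynomial ring the variables are homogeneous of arbitrary positive degrees.

\subsection{Algebra retracts}
A \emph{retraction} of $A$ is a graded idempotent algebra endomorphism $\phi$. Its image $R$ is the corresponding \emph{retract}. It induces an idempotent linear map $\bar\phi$ of $A_+/A_+^2$, whose image is $R_+/R_+^2$. As in \cite{EN}, a graded ideal $I$ is \emph{compatible} if $\phi(I)\subseteq I$. Then $\phi(I)=R\cap I$, and $\phi$ induces a retraction of $A/I$ with image $R/\phi(I)$.

\subsection{Affine monoid rings}
We refer to \cite{BG09} for the facts in this subsection. An \emph{affine monoid} $M$ is a finitely generated submonoid of some $\Z^d$. It is \emph{graded} if it comes with an additive map $\deg\colon M\to\N$ that vanishes only at $0$. The monomials of $k[M]$ are written $t^m$. The normalization of $k[M]$ is $k[\bar M]$, where $\bar M=\Z M\cap\R_+M$, and $M$ is \emph{normal} if $M=\bar M$.

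A \emph{face} of $M$ is the intersection $F$ of $M$ with a face of the cone $\R_+M$. Equivalently, $F$ is a submonoid that contains $m$ and $m'$ whenever it contains $m+m'$. The monomials outside $F$ span a prime ideal $\pp_F$, and $k[M]/\pp_F=k[F]$.

Let $M$ be graded, and let $\sigma_1,\dots,\sigma_r\colon\Z M\to\Z$ be the primitive support forms of the facets of $\R_+M$. They span the distinct extreme rays of the dual cone and define the \emph{standard embedding} $M\subseteq\N^r$. The degree is a linear combination of all the $\sigma_j$ with positive rational coefficients. So after multiplying degrees by a positive integer, which is harmless, $k[M]$ is a graded subalgebra of a graded polynomial ring in $r$ variables. The height one primes of $k[\bar M]$ that contain a monomial are the primes of the facets. The valuation at the $j$th of them takes the value $\sigma_j(m)$ on $t^m$.

For a lattice polytope $P\subset\R^{d-1}$, possibly empty, let $M(P)$ be generated by the elements $(x,1)$ with $x\in P\cap\Z^{d-1}$. We give these degree $1$ and identify $P$ with $P\times\{1\}$. The \emph{polytopal algebra} of $P$ is $k[P]=k[M(P)]$. A graded monoid is \emph{polytopal} if it is isomorphic to some $M(P)$.

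We order $\Z^d$ lexicographically. A nonzero Laurent polynomial is \emph{monic} if its least exponent has coefficient $1$. Least exponents and Newton polytopes are additive on products.

\subsection{Embedded toric face rings}
Let $\Sigma$ be a finite fan of rational pointed cones in $\R^d$. A \emph{monoidal complex} $\Mcc$ on $\Sigma$ consists of affine monoids $M_C\subseteq\Z^d$, for $C\in\Sigma$, such that $\R_+M_C=C$ and $M_D=M_C\cap D$ for $D\subseteq C$. The (embedded) \emph{toric face ring} $k[\Mcc]$ has the basis $t^m$, $m\in\bigcup_CM_C$. The product $t^mt^{m'}$ is $t^{m+m'}$ if some $M_C$ contains $m$ and $m'$, and is $0$ otherwise. We always grade $k[\Mcc]$ by a function on $\bigcup_CM_C$ that makes each $M_C$ a graded monoid.

The monomials outside $M_C$ span a prime ideal $\pp_C$, and
\[
k[\Mcc]/\pp_C=k[M_C],\qquad \pp_C+\pp_D=\pp_{C\cap D},\qquad \bigcap_{C\in\Sigma}\pp_C=0.
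\]
The toric face rings with one maximal cone are the graded affine monoid rings. Those whose monoids are all free are the Stanley-Reisner rings.

\subsection{Principal minors}
Let $E$ be an idempotent $n\times n$ matrix of rank $r$, and let $\theta$ be the diagonal matrix with entries $s_1,\dots,s_n$. Write $E_W$ for the principal submatrix indexed by $W\subseteq\{1,\dots,n\}$. Then
\begin{equation}\label{minors}
\det(E\theta\mid\Img E)=\sum_{|W|=r}\det(E_W)\prod_{j\in W}s_j,
\end{equation}
because both sides equal the trace of $\bigwedge^r(E\theta)$. For $\theta=1$ the left side is $1$, so some $\det E_W$ is nonzero. For any such $W$, the columns of $E$ indexed by $W$ form a basis of $\Img E$.

\begin{lem}\label{minor_lemma}
Let $S=k[x_1,\dots,x_n]$ be a graded polynomial ring, $I\subseteq S_+^2$ a monomial ideal, and $\phi$ a retraction of $A=S/I$. Represent $\bar\phi$ by its matrix in the basis $x_1,\dots,x_n$, and choose $W$ with $|W|=\rank\bar\phi$ and $\det\bar\phi_W\ne0$. Let $A_W$ be the subalgebra generated by the $x_j$ with $j\in W$. Then:
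\begin{enumerate}
\item[(i)] $\phi$ maps $A_W$ isomorphically onto $\phi(A)$.
\item[(ii)] If $V\subseteq A$ is spanned by monomials and $\phi(V)\subseteq V$, then $\phi(V\cap A_W)=\phi(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $I$ is monomial, there is a homomorphism $p\colon A\to A_W$ that fixes $A_W$ and kills the other variables. The endomorphism $p\phi$ of $A_W$ has the invertible linear part $\bar\phi_W$, so it is bijective. Hence $\phi$ is injective on $A_W$. The $\bar\phi(x_j)$ with $j\in W$ span $\Img\bar\phi$, so $\phi(A_W)=\phi(A)$. This proves (i), and shows that $p$ is injective on $\phi(A)$.

For (ii), we have graded injections $\phi\colon V\cap A_W\to\phi(V)$ and $p\colon\phi(V)\to V\cap A_W$. Comparing dimensions in each degree, both are bijective.
\end{proof}

A related matrix argument is used in \cite[Prop.~3.2]{BG02} to cancel a polynomial variable.

\section{Lifting to polynomial rings}\label{lifting}

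Let $M$ be a graded affine monoid and $\phi$ a retraction of $k[M]$.

\begin{defn}
A \emph{chart} for $\phi$ is a graded homomorphism
\[
\rho\colon k[M]\to S=k[x_1,\dots,x_n],\qquad t^m\mapsto c(m)x^{a(m)},\quad c(m)\in k^*,
\]
to a graded polynomial ring, such that $\Ker\rho\subseteq\Ker\phi$ and every variable occurs in some $\rho(t^m)$.
\end{defn}

The map $a\colon M\to\N^n$ is additive, but need not be injective. A chart is injective on the image of $\phi$, so $\Ker(\rho\phi)=\Ker\phi$.

\begin{prop}\label{lift}
Assume that $k$ is algebraically closed and that $\phi(t^m)\neq0$ for all $m\in M$. Then, after multiplying degrees by a positive integer, there are a chart $\rho\colon k[M]\to S$ and a retraction $\Phi$ of $S$ with $\Phi\rho=\rho\phi$.
\end{prop}

\begin{proof}
{\em Step 1}. The standard embedding gives a chart $\rho_0$. From any chart $\rho\colon k[M]\to S$ we construct another one. The polynomials $\rho\phi(t^m)$ are nonzero and homogeneous. As $M$ is finitely generated, they have finitely many irreducible factors $g_1,\dots,g_l$ up to scalars, and these are homogeneous. Write
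\[
\rho\phi(t^m)=c'(m)\,g_1^{a'_1(m)}\cdots g_l^{a'_l(m)},\qquad c'(m)\in k^*.
\]
By unique factorization, $a'$ is additive and $c'$ is multiplicative. Let $S'=k[y_1,\dots,y_l]$ with $\deg y_j=\deg g_j$. Define $\rho'\colon k[M]\to S'$ by $t^m\mapsto c'(m)y^{a'(m)}$, and $\psi\colon S'\to S$ by $y_j\mapsto g_j$. Then $\psi\rho'=\rho\phi$. Hence $\Ker\rho'\subseteq\Ker\phi$, and $\rho'$ is a chart.

Iterating, we get charts $\rho_i\colon k[M]\to S^{(i)}$ and graded homomorphisms $\psi_i\colon S^{(i+1)}\to S^{(i)}$ with $\psi_i\rho_{i+1}=\rho_i\phi$.

{\em Step 2}. Fix a finite set of generators of $M$. In any chart, each variable occurs in the image of a generator, and $\sum_ja_j(m)\deg x_j=\deg m$. This leaves finitely many possibilities for the number of variables, their degrees, and the map $a$. So these data agree for two charts $\rho=\rho_i$ and $\rho'=\rho_{i'}$ with $i<i'$. Call their common target $S$. Since $\phi$ is idempotent, the endomorphism $\Psi=\psi_i\cdots\psi_{i'-1}$ of $S$ satisfies $\Psi\rho'=\rho\phi$.

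Let $c$ and $c'$ be the coefficient functions of $\rho$ and $\rho'$. If $a(m)=a(m')$, then $c(m')t^m-c(m)t^{m'}$ lies in $\Ker\rho\subseteq\Ker\phi$, and likewise for $c'$. Therefore
\[
\frac{c(m)}{c(m')}=\frac{\phi(t^m)}{\phi(t^{m'})}=\frac{c'(m)}{c'(m')}.
\]
So $c'/c$ comes from a character of the group generated by $a(M)$. As $k^*$ is divisible, this character extends to $\Z^n$. Thus $\rho'=\theta\rho$ for an automorphism $\theta$ of $S$ that rescales the variables. Replacing $\Psi$ by $\Psi\theta$, we have $\Psi\rho=\rho\phi$.

{\em Step 3}. By Fitting's lemma in each degree, $S$ is the direct sum of the graded subalgebra $\bigcap_e\Img\Psi^e$ and the graded ideal $\bigcup_e\Ker\Psi^e$. The projection $\Phi$ onto the first summand is therefore a retraction. The map $\Psi$ fixes $\rho(\Img\phi)$ pointwise and kills $\rho(\Ker\phi)$, so $\Phi$ does the same. Hence $\Phi\rho=\rho\phi$.
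\end{proof}

The second result concerns automorphisms that depend on parameters. Let $N\subseteq\N^r$ be a graded affine monoid in its standard embedding, so that $k[N]\subseteq k[z]=k[z_1,\dots,z_r]$. Let $B=k[u_1^{\pm1},\dots,u_d^{\pm1}]$, placed in degree $0$.

\begin{defn}
A \emph{family} on $k[N]$ is a degree preserving $k$-algebra homomorphism $f\colon k[N]\to B[N]$ that becomes the identity when all $u_i$ are set to $1$.
\end{defn}

\begin{prop}\label{factor}
For every family $f$ there are $g_1,\dots,g_r\in B[z]$ and a multiplicative map $h\colon N\to B\setminus\{0\}$ such that
\[
f(z^\nu)=h(\nu)\,g_1^{\nu_1}\cdots g_r^{\nu_r}\qquad(\nu\in N).
\]
As a polynomial in $z$, each $g_j$ contains the monomial $z_j$ and has no constant term.
\end{prop}

\begin{proof}
Let $L=k(u)$. In each degree the determinant of $f$ specializes to $1$. So $f$ extends to an automorphism of $L[N]$, and hence of its normalization $L[\bar N]\subseteq L[z]$.

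Let $g\notin B$ be an irreducible factor in $B[z]$ of some $f(z^\nu)$. The nonzero prime $\qq=gL[z]\cap L[\bar N]$ has height one. Indeed, if $g$ is associated to $z_j$, then $\qq$ is the prime of the $j$th facet. Otherwise $\qq$ is contracted from a height one prime of the flat extension $L[\Z^r]$ of $L[\bar N]$, and going-down applies.

Consequently $f^{-1}(\qq)$ is a height one prime containing a monomial. It is the prime of a facet, say the $j$th. The valuation $\operatorname{ord}_g\circ f$ is nonnegative on $L[\bar N]$ and is centered at this prime, whose local ring is a discrete valuation ring. Hence there is an integer $n_g>0$ with $\operatorname{ord}_gf(z^\nu)=n_g\nu_j$ for all $\nu\in N$. Let $g_j$ be the product of the $g^{n_g}$ over the factors $g$, taken up to units, that belong to the index $j$. This gives the stated factorization.

Now set $u=1$. Using a $\nu$ with all coordinates positive, we see that each $g_j$ specializes to a nonzero multiple of a monomial $z^{b_j}$. Comparing exponents of $z_i$ gives $\sigma_i=\sum_j(b_j)_i\sigma_j$. The $\sigma_j$ span distinct extreme rays of a pointed cone, so $z^{b_j}=z_j$. Thus $z_j$ occurs in $g_j$. Finally, give the $z_i$ positive weights that induce the grading of $N$. Then $g_j$ divides a homogeneous polynomial, so it is homogeneous of the same positive weight as $z_j$.
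\end{proof}

\section{Retracts of affine monoid rings}\label{monoid_rings}

In this section $M\subseteq\Z^d$ is a graded affine monoid, and $\phi$ is a retraction of $k[M]$ with image $R$.

\begin{defn}
A \emph{frame} of $R$ is a subset that corresponds, under a graded isomorphism $R\cong k[N]$ with $N$ a graded affine monoid, to the set of nonzero scalar multiples of monomials. The elements of a frame are its \emph{terms}.
\end{defn}

Note that $N$ is recovered from the frame as the monoid of terms modulo scalars. A retract may have many frames, and for the gluing in Section~\ref{face_rings} we must single out one. Let $u_1,\dots,u_d$ be indeterminates, and let $\tau$ be the automorphism $t^m\mapsto u^mt^m$ of $k(u)[M]$. Extending scalars, $\phi\tau$ maps $R_i$ to itself. By \eqref{minors},
\begin{equation}\label{delta}
\delta_i:=\det(\phi\tau\mid R_i)=\sum_U\det(\phi_U)\prod_{m\in U}u^m,
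\end{equation}
where $U$ runs through the sets of $\dim_kR_i$ elements of $M$ of degree $i$. Since $\delta_i(1)=1$, the polynomial $\delta_i$ has a least exponent $\mu_i\in M$. We call $U$ a \emph{leading set} in degree $i$ if $\sum_{m\in U}m=\mu_i$ and the $\phi(t^m)$, $m\in U$, form a basis of $R_i$. Leading sets exist by \eqref{delta}.

\begin{thm}\label{frame}
There is a face $F$ of $M$, containing every $\mu_i$, such that the elements $c\,\phi(t^m)$ with $c\in k^*$ and $m\in F$ form a frame of $R$. In particular, $R$ is an affine monoid ring.
\end{thm}

\begin{proof}
{\em Step 1}. As $R$ is a domain, $M'=\{m:\phi(t^m)\ne0\}$ is a face. The ideal $\pp_{M'}\subseteq\Ker\phi$ is compatible and meets $R$ in $0$. Passing to $k[M']$ therefore changes neither $R$ nor the $\delta_i$, and we may assume that $\phi$ kills no monomial.

Let $K$ be an algebraic closure of $k(u)$ and $R_K=K\otimes_kR$. Since no $\delta_i$ vanishes, $\phi\tau$ restricts to an automorphism $\alpha$ of $R_K$. Then
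\[
\phi'=\tau\alpha^{-1}\phi
\]
is a retraction of $K[M]$, with image $\tau(R_K)$ and with the same kernel as $\phi$. Proposition~\ref{lift} gives a chart $\rho\colon K[M]\to S=K[x_1,\dots,x_n]$ for $\phi'$, with exponent map $a$, and a retraction $\Phi$ of $S$ such that $\Phi\rho=\rho\phi'$. Put $T=\Phi(S)$. The map $\rho\tau$ embeds $R_K$ in $T$.

{\em Step 2}. For $s\in K^n$, let $\theta_s$ denote both the endomorphism $x_j\mapsto s_jx_j$ of $S$ and the endomorphism $t^m\mapsto s^{a(m)}t^m$ of $K[M]$. Then $\theta_s\rho=\rho\theta_s$. Write $\delta_i=\sum_\mu\gamma_{i\mu}u^\mu$. By \eqref{minors},
\begin{align*}
\Delta(s)&:=\det(\Phi\theta_s\mid T_+/T_+^2)=\sum_{|W|=\rank\bar\Phi}\det(\bar\Phi_W)\prod_{j\in W}s_j,\\
\Delta_i(s)&:=\det(\phi\theta_s\tau\mid (R_K)_i)=\sum_\mu\gamma_{i\mu}u^\mu s^{a(\mu)}.
\end{align*}
Suppose that $\Delta(s)\ne0$. Then $\Phi\theta_s$ is an automorphism of $T$, so $\Phi\theta_s\rho\tau=\rho\phi'\theta_s\tau$ is injective on $R_K$. Hence so is $\phi\theta_s\tau$, and $\Delta_i(s)\ne0$. By the Nullstellensatz, each $\Delta_i$ divides a power of $\Delta$ in $K[s_1,\dots,s_n]$.

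{\em Step 3}. The least exponent defines a valuation of $k(u)$. Extend it to a valuation $v$ of $K$. For a nonzero $g=\sum_bg_bs^b\in K[s]$, let $\beta(g)$ be the exponent $b$ for which the pair $(v(g_b),b)$ is lexicographically least. Then $\beta(gg')=\beta(g)+\beta(g')$.

By the formulas in Step 2, $\beta(\Delta_i)=a(\mu_i)$, and $\beta(\Delta)$ is the indicator vector of a set $W$ with $|W|=\rank\bar\Phi$ and $\det\bar\Phi_W\neq0$. By the divisibility just proved, every $a(\mu_i)$ is supported on $W$. So every $\mu_i$ lies in the face
\[
F=\{m\in M: a_j(m)=0\text{ for all }j\notin W\}.
\]

{\em Step 4}. Put $N=a(F)$, and apply Lemma~\ref{minor_lemma} to $\Phi$ with $V=\rho(K[M])$. It shows that the $\Phi(x^\nu)$, $\nu\in N$, form a basis of $\Phi(V)=\rho\tau(R_K)$. The isomorphism $\rho\tau\alpha^{-1}\colon R_K\to\Phi(V)$ sends $\phi(t^m)$ to $\rho\phi'(t^m)$, a nonzero multiple of $\Phi(x^{a(m)})$.

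Linear dependence is unaffected by field extension. Hence for $m\in F$ the line $R^\nu=k\,\phi(t^m)$ depends only on $\nu=a(m)$, and
\[
R=\bigoplus_{\nu\in N}R^\nu,\qquad R^\nu R^{\nu'}=R^{\nu+\nu'}.
\]
In the fraction field of $R$, the nonzero elements of these lines generate an abelian group that is an extension of $\Z N$ by $k^*$. As $\Z N$ is free, the extension splits. A splitting gives an isomorphism $k[N]\cong R$ that takes the monomials into the lines $R^\nu$.
\end{proof}

Since $F$ is a face, it contains every leading set $U$. So the terms of degree $i$ are exactly the nonzero multiples of the $\phi(t^m)$, $m\in U$, for any leading set $U$ in degree $i$. In particular the frame does not depend on the choice of $F$. We call it the \emph{canonical frame} of $R$.

\begin{cor}\label{restrict}
Let $M'$ be a face of $M$ such that $\pp=\pp_{M'}$ is compatible. Let $\phi'$ be the induced retraction of $k[M']$ and $R'$ its image. Then the kernel of $R\to R'$ is spanned by canonical terms, and the remaining canonical terms of $R$ map bijectively onto those of $R'$.
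\end{cor}

\begin{proof}
The exact sequence $0\to\phi(\pp_i)\to R_i\to R'_i\to0$ is equivariant for $\phi\tau$. So $\delta_i=\delta'_i\delta''_i$, where $\delta'_i$ and $\delta''_i$ are the determinants on $R'_i$ and $\phi(\pp_i)$. Let $U'\subseteq M'$ be a leading set for $\phi'$ in degree $i$. By \eqref{minors} applied to $\pp_i$, there is a set $U''\subseteq M\setminus M'$ whose sum is the least exponent of $\delta''_i$, and for which the $\phi(t^m)$, $m\in U''$, form a basis of $\phi(\pp_i)$. Then $U'\cup U''$ is a leading set for $\phi$, and the assertion follows.
\end{proof}

For normal and for polytopal monoids, the monoid of the canonical frame can be found inside $M$.

\begin{thm}\label{based}
Assume that $M$ is normal or polytopal, and let $F$ be as in Theorem~\ref{frame}. There is a degree preserving idempotent endomorphism $\kappa$ of $F$ such that $\phi$ maps $k[\kappa(F)]$ isomorphically onto $R$.
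\end{thm}

\begin{proof}
Identify $R$ with $k[N]$ by the canonical frame, with $N\subseteq\N^r$ in its standard embedding. For $m\in F$ we have $\phi(t^m)=c(m)z^{q(m)}$, where $q\colon F\to N$ is additive, surjective and degree preserving. It suffices to find an additive section $\lambda$ of $q$, since we can then take $\kappa=\lambda q$.

Let $p\colon k[M]\to k[F]$ be the projection and $L=k(u)$. By \eqref{minors}, $\det(\phi p\tau\mid R_i)$ is the part of $\delta_i$ with exponents in $F$. It is nonzero because $\mu_i\in F$. So $\phi p\tau$ restricts to an automorphism $\alpha$ of $L[N]$, and $\iota=p\tau\alpha^{-1}\colon L[N]\to L[F]$ satisfies $\phi\iota=\mathrm{id}$.

Let $B=L[\Z F]$, with monomials written $y^m$. Composing $\iota$ with the map $t^m\mapsto c(m)y^mz^{q(m)}$ gives a family $f\colon L[N]\to B[N]$ over the field $L$. Take $h$ and $g_j$ from Proposition~\ref{factor}, and choose a monomial $y^{b_j}z_j$ occurring in $g_j$. Let $b(\nu)$ be the least exponent of $h(\nu)$. Then
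\[
\lambda(\nu)=b(\nu)+\sum_j\nu_jb_j\in\Z F
\]
is additive in $\nu$. The point $(\lambda(\nu),\nu)$ lies in the Newton polytope of $f(z^\nu)$ with respect to $(y,z)$, which is the Minkowski sum of those of the factors. Hence it is a convex combination of points $(m,q(m))$ with $m\in F$ and $\deg m=\deg\nu$. Thus $\lambda(\nu)\in\Z F\cap\R_+F$, and the linear extension of $q$ sends $\lambda(\nu)$ to $\nu$.

If $M$ is normal, it follows that $\lambda(\nu)\in F$. If $M=M(P)$ and $\deg\nu=1$, then $\lambda(\nu)$ is a lattice point of $P$ in $\R_+F$, so again $\lambda(\nu)\in F$. In this case $N$ is generated in degree $1$, so $\lambda(N)\subseteq F$.
\end{proof}

An \emph{affine lattice retraction} of a lattice polytope is an idempotent affine self-map that sends lattice points to lattice points. It induces a retraction of the polytopal algebra.

\begin{cor}\label{conjA}
Conjecture~\ref{conj_BG}(A) holds over every field. Up to graded isomorphism, the retracts of $k[P]$ are exactly the algebras $k[Q]$, where $Q$ is the image of a face of $P$ under an affine lattice retraction of that face.
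\end{cor}

\begin{proof}
In Theorem~\ref{based} we have $F=M(P')$ for a face $P'$ of $P$, and $\kappa$ is given by an affine lattice retraction of $P'$. Its image $Q$ is a lattice polytope whose lattice points are fixed by $\kappa$, so $\kappa(F)=M(Q)$. Conversely, the composite $k[P]\to k[P']\to k[Q]$ is the identity on $k[Q]$.
\end{proof}

In its precise form in \cite{BG02}, Conjecture~\ref{conj_BG}(B) says that a conjugate of $\phi$ is a facet projection, or the map induced by an affine lattice retraction of $P$, followed by an embedding. This is a statement about $\Ker\phi$.

\begin{cor}\label{conjB}
Conjecture~\ref{conj_BG}(B) holds over every field. That is, if $\phi$ is a retraction of $k[P]$ whose kernel has height one, then some graded automorphism carries $\Ker\phi$ to the prime of a facet or to the kernel of the map induced by an affine lattice retraction of $P$.
\end{cor}

For algebraically closed $k$, this follows from Theorem~\ref{based} and the results of \cite[Thms.~7.2 and 7.3]{BG02} on retractions with image $k[Q]$. The proof below works for any $k$.

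\begin{proof}
Keep the notation of Theorem~\ref{based} and its proof, with $M=M(P)$. If $F=M$, then the automorphism $t^m\mapsto c(m)t^m$ carries $\Ker\phi$ to the kernel of the map induced by $\kappa$.

Suppose that $F\neq M$. Since $\kappa(F)$ has rank $\rank M-1$, the face $F$ is a facet and $\kappa$ is the identity. So there is a retraction $\eta$ onto $k[F]$ with $\Ker\eta=\Ker\phi$. If this height one prime contains a monomial, it is the prime of a facet. Otherwise $\eta$ extends to a map from $k[\Z M]$ to the fraction field of the normal ring $k[\Z F]$.

If $m\in\Z M$ has a positive multiple $em\in\Z F$, then $\eta(t^m)^e=t^{em}$. So $\eta(t^m)$ is a unit of $k[\Z F]$, which forces $m\in\Z F$. Therefore $\Z M=\Z F\oplus\Z w$ for some $w$ with $M\subseteq\Z F\oplus\N w$. Put $Y=t^w$ and $b=\eta(Y)$. A power of $b$ lies in $k[\Z F]$, hence so does $b$. Let $\alpha_\pm$ be the automorphisms $Y\mapsto Y\pm b$ of $k[\Z F][Y]$.

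Let $m=m'+jw$, with $m'\in\Z F$, be a lattice point of $P$. The Newton polytope of $\alpha_\pm(t^m)=t^{m'}(Y\pm b)^j$ is the convex hull of $m$ and the Newton polytope of $t^{m'}b^j=\eta(t^m)$. So it lies in $P$. Thus $\alpha_\pm$ restrict to mutually inverse graded automorphisms of $k[P]$. Since $\eta=p\alpha_+$, we get $\alpha_+(\Ker\phi)=\pp_F$.
\end{proof}

\section{Retracts of toric face rings}\label{face_rings}

We now come to the main theorem.

\begin{thm}\label{main}
Let $R$ be a graded algebra retract of an embedded toric face ring $k[\Mcc]$. Then $R$ is isomorphic, as a graded algebra, to an embedded toric face ring $k[\Ncc]$. If all monoids of $\Mcc$ are free (respectively normal, polytopal), then so are all monoids of $\Ncc$.
\end{thm}

\noindent{\bf Sketch of the proof}: The ring $R$ is glued from retracts $R_C$ of some of the rings $k[M_C]$, and their canonical frames match by Corollary~\ref{restrict}. Two difficulties remain. The gluing could be twisted by scalars, and the monoids of the frames do not yet lie in a common lattice. We remove both by attaching to each term a Laurent polynomial, its leading form, which is multiplicative and does not depend on the cone. The terms with monic leading form are then the monomials of $k[\Ncc]$.

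\medskip

Leading forms are defined by means of the following cone. For a family $f$ on $k[N]$, let $\Gamma(f)\subseteq\R N$ be the convex cone generated by all $\nu'-\nu$ such that $z^{\nu'}$ occurs in $f(z^\nu)$. Put $\Lambda(f)=\Gamma(f)\cap-\Gamma(f)$. The next lemma is proved after the theorem.

\begin{lem}\label{cone}
Let $f\colon k[N]\to B[N]$ be a family.
\begin{enumerate}
\item[(i)] The cone $\Gamma(f)$ is finitely generated.
\item[(ii)] Let $N'$ be a face of $N$ with $f(\pp_{N'})\subseteq\pp_{N'}B[N]$, and let $f'$ be the induced family on $k[N']$. Then for every $\nu\in N'$,
\[
N\cap(\nu+\Lambda(f))=N'\cap(\nu+\Lambda(f')).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Mcc$ be supported on the fan $\Sigma$ in $\R^d$, and let $\phi$ be a retraction of $A=k[\Mcc]$ with image $R$.

{\em Step 1: reduction to compatible cones}. Let $\Icc$ be the set of cones $C\in\Sigma$ for which $\pp_C$ is compatible. It is closed under intersection. For $C\in\Icc$, let $\phi_C$ be the induced retraction of $k[M_C]$ and $R_C$ its image. For $D\subseteq C$ in $\Icc$ there is a restriction map $R_C\to R_D$, written $r\mapsto r|_D$. We claim that
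\begin{equation}\label{limit}
R=\varprojlim_{C\in\Icc}R_C.
\end{equation}
Let $\qq$ be a minimal prime of $R$. The prime $\phi^{-1}(\qq)$ of $A$ contains some $\pp_C$, and then $R\cap\pp_C\subseteq\phi(\pp_C)\subseteq\qq$. By minimality, all three are equal. So $C\in\Icc$ and $\qq=R\cap\pp_C$. As $R$ is reduced, it embeds in the limit.

Conversely, let $(r_C)$ be an element of the limit. If $m\in M_C\cap M_{C'}=M_{C\cap C'}$, then $t^m$ has the same coefficient in $r_C$ and $r_{C'}$. So some $r\in A$ restricts to every $r_C$, and then so does $\phi(r)\in R$. This proves \eqref{limit}.

{\em Step 2: leading forms}. Fix $C\in\Icc$, and identify $R_C$ with $k[N]$ by its canonical frame. Write
\[
z^\nu=\sum_{m\in M_C}b_{\nu m}t^m,\qquad \phi_C(t^m)=\sum_{\nu\in N}c_{m\nu}z^\nu.
\]
The restriction of $\phi_C\tau$ to $R_C$ is a family $f_C$ on $k[N]$, given by
\[
f_C(z^\nu)=\sum_{m,\nu'}b_{\nu m}c_{m\nu'}u^mz^{\nu'}.
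\]
Thus $z^{\nu'}$ occurs in $f_C(z^\nu)$ if and only if $b_{\nu m}c_{m\nu'}\ne0$ for some $m$. Say that $m$ is \emph{kept} for $\nu$ if $c_{m\nu'}\neq0$ for some $\nu'\in\nu+\Lambda(f_C)$. Define the \emph{leading form} of a term by
\[
\ell_C(c\,z^\nu)=c\sum_{m\text{ kept for }\nu}b_{\nu m}t^m\in k[M_C]\qquad(c\in k^*).
\]
This depends only on the frame, and not on the identification of $R_C$ with $k[N]$. We claim that $\ell_C$ is multiplicative, injective and nowhere zero on the set of terms.

By Lemma~\ref{cone}(i), there is a linear form $\omega$ that vanishes on $\Lambda(f_C)$ and is positive on the rest of $\Gamma(f_C)$. For $r\in k[N]$, let $v(r)$ be the least value of $\omega$ on an exponent of $r$, with $v(0)=\infty$. Then $w(m)=v(\phi_C(t^m))$ is an additive function $M_C\to\R\cup\{\infty\}$.

If $b_{\nu m}\ne0$, then every $\nu'$ with $c_{m\nu'}\ne0$ lies in $\nu+\Gamma(f_C)$. Hence $w(m)\ge\omega(\nu)$, with equality exactly when $m$ is kept for $\nu$. So $\ell_C(z^\nu)$ is the part of $z^\nu$ of $w$-weight $\omega(\nu)$, and all other parts have larger weight. It follows that $\ell_C$ is multiplicative. Moreover, $\phi_C(z^\nu)=z^\nu$ gives
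\[
v\bigl(\phi_C(\ell_C(z^\nu))-z^\nu\bigr)>\omega(\nu).
\]
Therefore each term $r$ is the part of least $\omega$-weight of $\phi_C(\ell_C(r))$. The claim follows.

{\em Step 3: change of cone}. Let $D\subseteq C$ be in $\Icc$, and let $r$ be a term of $R_C$. We show:
\begin{enumerate}
\item[(a)] if $r|_D=0$, then $\ell_C(r)\notin k[M_D]$;
\item[(b)] if $r|_D\ne0$, then $\ell_C(r)=\ell_D(r|_D)$.
\end{enumerate}
In case (a), no exponent of $r$ lies in $M_D$, and $\ell_C(r)$ is a nonzero partial sum of $r$. This proves (a).

For (b), Corollary~\ref{restrict} identifies $R_C\to R_D$ with the projection $k[N]\to k[N']$ onto a face $N'$, and the monomials of $k[N']$ give the canonical frame of $R_D$. The family induced by $f_C$ on $k[N']$ is $f_D$. The coefficients $b$ and $c$ for $D$ are those for $C$ with indices in $M_D$ and $N'$. Since $\pp_D$ is compatible, $c_{m\nu'}=0$ whenever $m\notin M_D$ and $\nu'\in N'$.

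Let $\nu\in N'$. By Lemma~\ref{cone}(ii), an element $m\in M_C$ is kept for $\nu$ if and only if $c_{m\nu'}\ne0$ for some $\nu'\in N'\cap(\nu+\Lambda(f_D))$. This holds if and only if $m\in M_D$ and $m$ is kept for $\nu$ with respect to $D$. This proves (b).

{\em Step 4: the new monoidal complex}. Regard all the rings $k[M_C]$ as subrings of $k[\Z^d]$. Let $G$ be the multiplicative group of quotients of monic Laurent polynomials. By unique factorization, $G$ is torsion-free. For $C\in\Icc$, let $N_C\subseteq G$ be the set of monic leading forms of terms of $R_C$.

By Step 2, each line of terms contains exactly one term with monic leading form, and these terms are closed under multiplication. So $N_C$ is a graded affine monoid, and $\ell_C^{-1}$ extends to a graded isomorphism from the monoid algebra $k[N_C]$ to $R_C$.

By Step 3, $N_D=N_C\cap k[M_D]$ for $D\subseteq C$ in $\Icc$. Moreover $N_D$ is a face of $N_C$, and $R_C\to R_D$ becomes the projection $k[N_C]\to k[N_D]$, which fixes the monomials in $N_D$ and kills the others. Since $k[M_C]\cap k[M_{C'}]=k[M_{C\cap C'}]$, we also get
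\begin{equation}\label{intersect}
N_C\cap N_{C'}=N_{C\cap C'}\qquad(C,C'\in\Icc).
\end{equation}

The $N_C$ generate a finitely generated subgroup of $G$, which we identify with a lattice $\Z^{d'}$. A rational point of $\R_+N_C\cap\R_+N_{C'}$ has a positive multiple in $N_C\cap N_{C'}$. So by \eqref{intersect}, the two cones intersect in their common face $\R_+N_{C\cap C'}$. Hence the cones $\R_+N_C$ and their faces form a fan of rational pointed cones in $\R^{d'}$. To a face $E$ of $\R_+N_C$ we attach the monoid $N_C\cap E$. If $E$ is also a face of $\R_+N_{C'}$, then both choices give $N_{C\cap C'}\cap E$. We have thus defined a graded monoidal complex $\Ncc$.

By \eqref{intersect}, an element of $\varprojlim k[N_C]$ is the same as a finite linear combination of elements of $\bigcup_CN_C$. So the projections $k[\Ncc]\to k[N_C]$ identify the algebra $k[\Ncc]$ with this limit. By \eqref{limit}, $k[\Ncc]\cong R$.

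It remains to check the last assertion. Each of the three properties passes to faces, so it suffices to consider $N_C$. If $M_C$ is normal or polytopal, then $N_C\cong\kappa(F)$ as in Theorem~\ref{based}. This monoid is normal in the first case, being the set of fixed points of an endomorphism of the normal monoid $F$. It is polytopal in the second case, by the proof of Corollary~\ref{conjA}. If $M_C$ is free, then $k[N_C]$ is a polynomial ring by Lemma~\ref{minor_lemma}. So $N_C$ has exactly $\rank N_C$ irreducible elements, and it is free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cone}]
Take $h$ and $g_1,\dots,g_r$ from Proposition~\ref{factor}, and let $\varepsilon_1,\dots,\varepsilon_r$ be the unit vectors of $\R^r$. For Newton polytopes with respect to $z$ we have
\[
\Newt(f(z^\nu))-\nu=\sum_j\nu_j\bigl(\Newt(g_j)-\varepsilon_j\bigr),
\]
and every summand contains $0$. Some $\nu\in N$ has all coordinates positive. Hence $\Gamma(f)$ is generated by the vectors $b-\varepsilon_j$ for which $z^b$ occurs in $g_j$. This proves (i).

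Draw an arrow $j\to j'$ when the monomial $z_{j'}$ occurs in $g_j$, and call the strongly connected components of this directed graph \emph{classes}. The space $\Lambda(f)$ is spanned by those generators of $\Gamma(f)$ that take part in a linear relation with positive coefficients. No $g_j$ has a constant term, so all generators have nonnegative coordinate sum. Such a relation therefore involves only generators $\varepsilon_{j'}-\varepsilon_j$ given by arrows. It is then a circulation on the graph, so each of its arrows lies on a directed cycle. Conversely, every directed cycle gives a relation. Thus
\begin{equation}\label{classes}
\Lambda(f)=\operatorname{span}\{\varepsilon_{j'}-\varepsilon_j: j\text{ and }j'\text{ lie in the same class}\}.
\end{equation}

Let $J$ be the set of coordinates that do not vanish identically on $N'$. Then $N'$ consists of the elements of $N$ supported on $J$. Let $p$ set $z_j=0$ for $j\notin J$. For $\nu\in N'$,
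\[
f'(z^\nu)=p(f(z^\nu))=h(\nu)\prod_{j\in J}p(g_j)^{\nu_j},
\]
and $p(g_j)$ contains $z_j$ for $j\in J$. The argument above applies to this factorization as well. It gives \eqref{classes} for $\Lambda(f')$, with the classes of the induced subgraph on $J$.

We claim that there is no arrow $j\to j'$ with $j\notin J$ and $j'\in J$. Suppose there is one. Then $\varepsilon_{j'}-\varepsilon_j\in\Gamma(f)\subseteq\R N$. Choose $\nu'\in N'$ with $\nu'_{j'}>0$. The integral vector $\nu'+\varepsilon_j-\varepsilon_{j'}$ lies in $\R N\cap\R_+^r=\R_+N$, so a positive multiple $\nu$ of it lies in $N$. We have $\nu\notin N'$, so $p(f(z^\nu))=0$ by hypothesis. On the other hand, $\nu$ is supported on $J\cup\{j\}$, and $p(g_i)\ne0$ for every $i$ in this set. So $p(f(z^\nu))\neq0$, a contradiction.

Consequently each class is contained in $J$ or disjoint from $J$. Those contained in $J$ are the classes of the induced subgraph, so $\Lambda(f')\subseteq\Lambda(f)$. Now let $\nu\in N'$ and $\nu'\in N\cap(\nu+\Lambda(f))$. By \eqref{classes}, $\nu$ and $\nu'$ have the same coordinate sum over each class. As $\nu'$ is nonnegative, it vanishes outside $J$. Hence $\nu'\in N'$ and $\nu'-\nu\in\Lambda(f')$, which proves (ii).
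\end{proof}

One can also glue affine monoids along faces without placing them in a common lattice, as for the polyhedral algebras of \cite{BG02a}. Theorem~\ref{main} fails in this wider class.

\begin{ex}\label{nonembedded}
Assume that $\chara k\ne3$. For a vector space $V$ with an automorphism $g$, let $A(V,g)$ be generated in degree $1$ by three copies $V^{(0)},V^{(1)},V^{(2)}$ of $V$. Writing $v^{(3)}=(gv)^{(0)}$, we impose the relations
\[
v^{(i)}w^{(i+1)}=w^{(i)}v^{(i+1)}\quad(i=0,1,2),\qquad V^{(0)}V^{(1)}V^{(2)}=0.
\]
Let $V=k^3$, and let $g$ permute the coordinates cyclically. Then $A(V,g)$ is the polyhedral algebra of three triangular prisms, glued into a ring with a twist. The plane $V'$ of vectors with coordinate sum zero is a $g$-equivariant summand of $V$. So $R=A(V',g)$ is a graded retract of $A(V,g)$.

Suppose that $R$ is isomorphic as a graded algebra to a toric face ring, embedded or not. Its minimal primes are the three ideals generated by the $V'^{(i)}$. So each $V'^{(i)}$ has a basis of two monomials $a_i,b_i$, where indices are read modulo $3$. Modulo the third minimal prime, $a_i,b_i,a_{i+1},b_{i+1}$ generate an affine monoid ring with a single relation, a $2\times2$ determinant. This relation is also a difference of two monomials up to a scalar, so it is $a_ib_{i+1}-b_ia_{i+1}$ or $a_ia_{i+1}-b_ib_{i+1}$.

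Hence a scalar multiple of the map $v^{(i)}\mapsto v^{(i+1)}$ takes $\{a_i,b_i\}$ to $\{a_{i+1},b_{i+1}\}$. Going once around the ring, a scalar multiple of $g$ permutes a basis of $V'$. So $g^2$ is a scalar on $V'$. But $g^2=-g-1$ on $V'$, and $g$ is not a scalar there. This is a contradiction.
\end{ex}

\section{Monomial quotient rings}\label{monomial}

Let $S=k[x_1,\dots,x_n]$ be a graded polynomial ring and $I\subseteq S_+^2$ a monomial ideal. For $W\subseteq\{1,\dots,n\}$, put $S_W=k[x_j:j\in W]$ and $I_W=I\cap S_W$.

If $S$ is standard graded, the degree one part of a retraction $\phi$ of $S/I$ defines a retraction $\Phi$ of $S$ with $\Phi(I)\subseteq I$. In the terminology of \cite[Def.~5.4]{EN}, a set $W$ is a \emph{base} of $\phi$ if the $\Phi(x_j)$, $j\in W$, are linearly independent and $\Phi(I)=\Phi(I_WS)$. The existence of a base is \cite[Conj.~6.1]{EN}. It follows from the lemma on principal minors alone.

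\begin{thm}\label{monomial_thm}
Up to graded isomorphism, the graded algebra retracts of $S/I$ are exactly the rings $S_W/I_W$. If $S$ is standard graded, then every retraction of $S/I$ has a base.
\end{thm}

\begin{proof}
Each $S_W/I_W$ is a retract, via the map that kills the other variables. Conversely, let $\phi$ be a retraction. By \eqref{minors}, there is a set $W$ with $|W|=\rank\bar\phi$ and $\det\bar\phi_W\ne0$. By Lemma~\ref{minor_lemma}(i), $\phi$ maps $S_W/I_W$ isomorphically onto its image.

In the standard graded case $\bar\Phi=\bar\phi$, so the $\Phi(x_j)$ with $j\in W$ are linearly independent. Lemma~\ref{minor_lemma}(ii), applied to $\Phi$ and $V=I$, gives $\Phi(I_W)=\Phi(I)$. Since $I_W\subseteq I_WS\subseteq I$, the set $W$ is a base.
\end{proof}

\begin{thebibliography}{BG02a}

\bibitem[BG99]{BG99}
W.~Bruns and J.~Gubeladze, \emph{Polytopal linear groups}, J. Algebra \textbf{218} (1999), 715--737.

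\bibitem[BG02]{BG02}
W.~Bruns and J.~Gubeladze, \emph{Polytopal linear retractions}, Trans. Amer. Math. Soc. \textbf{354} (2002), 179--203.

\bibitem[BG02a]{BG02a}
W.~Bruns and J.~Gubeladze, \emph{Polyhedral algebras, arrangements of toric varieties, and their groups}, Adv. Stud. Pure Math. \textbf{33} (2002), 1--51.

\bibitem[BG09]{BG09}
W.~Bruns and J.~Gubeladze, \emph{Polytopes, rings, and $K$-theory}, Springer Monographs in Mathematics, Springer, 2009.

\bibitem[Cos]{Cos}
D.~L.~Costa, \emph{Retracts of polynomial rings}, J. Algebra \textbf{44} (1977), 492--502.

\bibitem[Cox]{Cox}
D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[EN]{EN}
N.~Epstein and H.~D.~Nguyen, \emph{Algebra retracts and Stanley-Reisner rings}, J. Pure Appl. Algebra \textbf{218} (2014), 1665--1682; arXiv:1301.3967.

\bibitem[Gup]{Gup}
N.~Gupta, \emph{On the cancellation problem for the affine space $\mathbb A^3$ in characteristic $p$}, Invent. Math. \textbf{195} (2014), 279--288.

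\bibitem[GN]{GN}
N.~Gupta and T.~Nagamine, \emph{Retracts of Laurent polynomial rings}, arXiv:2301.12681.

\bibitem[OAI]{OAI}
OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
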